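\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Exact recovery under arbitrary structured sparsity:\\ the sharp price of an efficient algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact support recovery in linear regression with Gaussian design when the support follows an arbitrary structured model, for example the double sparse model. Suppose that the model has entropy $H$ and that some selector, with unlimited computing power, recovers the support from $n_0$ observations. Put
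\[
N=\frac{2H}{1-e^{-2H/n_0}}\ \le\ n_0+2H .
\]
We prove that $(1+\eps)N$ observations suffice for a two-stage iterative hard thresholding algorithm to recover the support and return the oracle least squares estimator. The algorithm uses the model only through logarithmically many projections. We assume that the support is much smaller than the sample and that the signal-to-noise ratio of each coefficient diverges, but nothing about the structure. Conversely, for every ratio $H/n_0$, no algorithm making subexponentially many projections can give this guarantee with $(1-\eps)N$ observations. When $H=o(n_0)$, the algorithm attains the information-theoretic threshold, constant included.
\end{abstract}

\section{Introduction}\label{sec:intro}
Consider the linear model
\begin{equation}\label{model}
Y=X\beta^*+\sigma\xi\in\mathbb R^n ,
\end{equation}
where $X\in\mathbb R^{n\times p}$ and $\xi$ have independent standard Gaussian entries. We want to find the support $S$ of $\beta^*$ under the minimum signal condition
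\[
\beta^*\in\Theta_S(a):=\Big\{\beta\in\mathbb R^p:\ \operatorname{supp}(\beta)=S,\ \min_{i\in S}|\beta_i|\ge a\Big\}.
\]
In the double sparse model the coordinates form $m$ groups of size $d$, and $S$ has at most $ss_0$ elements lying in at most $s$ groups. In other models $S$ is a subtree or a sample from a Markov random field. We describe all of these by a probability distribution $\pi$ on subsets of $[p]$. A family $\cS$ of allowed supports corresponds to the uniform distribution on $\cS$. The computational primitive is the \emph{projection}
\begin{equation}\label{proj}
\cP(w)\in\operatorname*{arg\,max}_{T\subseteq[p]}\Big\{\sum_{i\in T}w_i+\log\pi(T)\Big\},\qquad w\in\mathbb R^p .
\end{equation}
It gives the most probable support under an orthogonal design. It takes polynomial time for the double sparse model and many others (Section \ref{sec:ex}). In model \eqref{model}, by contrast, the optimal selector searches over all supports. This paper determines how many observations it costs to replace that search by projections.

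\subsection{Related work}
\paragraph{Double sparse model}
Cai, Zhang and Zhou \cite{CZZ} found the minimax estimation rate. Zhang, Li, Liu and Yin \cite{ZLLY} attained it by iterative hard thresholding (IHT) with decreasing thresholds, following Ndaoud \cite{Nd}. Our starting point is the paper of Liu, Li, Zhang and Yin \cite{LLZY}. Under a restricted isometry condition, they show that a second thresholding stage converges to the oracle estimator, and they give lower bounds that match each of their signal conditions in order. We borrow their two-stage scheme. Their bounds leave a constant-factor gap, and their operator is specific to the double sparse structure.

\paragraph{General structured models}
With projections, $O(k+\log|\cS|)$ observations allow stable estimation over any family $\cS$ of supports of size $k$ \cite{BCDH,HIS}. See \cite{HZM,BJMM} for coding versions. These results do not locate the threshold of exact recovery. Zhang, Liu and Yang \cite{ZLY} prove selection consistency for general model lists under correlated designs. Their criterion requires a combinatorial search, and its constants are not sharp.

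\paragraph{Support recovery}
For unstructured sparsity, the information-theoretic limits are studied in \cite{Wa,SC,BNST}. Efficient selectors approach them when $n$ is large enough relative to $k\log p$ \cite{NT,GZ}. At smaller sample sizes a gap appears. For superposition codes with equal amplitudes and signal-to-noise ratio $P$, the decoder of Joseph and Barron \cite{JB} reaches the rate $P/(2+2P)$, while the capacity is $\frac12\log(1+P)$. At high signal-to-noise ratio, $2k\log(p/k)$ observations are believed to be necessary for noise-tolerant efficient algorithms \cite{GaZ,BEHSWZ}.

These results leave the following questions.
\begin{quote}
Can an efficient algorithm recover a structured support under the very condition that is necessary for every method? When it cannot, how many more observations does it need?
\end{quote}

\subsection{Main contribution}
Let $H$ be the entropy of the model, and let $n_0$ be a sample size at which some selector succeeds. Both are defined in Section \ref{sec:pre}. Put
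\begin{equation}\label{N}
N(n_0,H):=\frac{2H}{1-e^{-2H/n_0}},\qquad\text{so that}\qquad n_0\vee 2H\le N(n_0,H)\le n_0+2H .
\end{equation}
\begin{enumerate}
\item For every $\pi$, a two-stage IHT algorithm achieves exact recovery and the oracle properties from $(1+\eps)N(n_0,H)$ observations (Theorem \ref{thm:main}). The guarantee is uniform over the support for symmetric families, and for all families of equal-size supports under one further condition (Theorem \ref{thm:minimax}).
\item The function $N$ cannot be improved at any ratio $H/n_0$. Every algorithm making $e^{o(n)}$ projections fails on some model with $(1-\eps)N(n_0,H)$ observations (Theorem \ref{thm:lower}). This uses no complexity assumption.
\end{enumerate}
Thus efficiency costs nothing to first order if $H\ll n_0$, and $(2+\eps)H$ observations suffice if $H\gg n_0$. The proof never computes $n_0$. It derives what the algorithm needs from the existence of a successful selector. Table \ref{tab} compares the results.

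\begin{table}[h]\centering\small
\caption{Guarantees for efficient algorithms.}\label{tab}
\begin{tabular}{lllll}\toprule
 & Structure & Design & Goal & Condition\\\midrule
\cite{LLZY} & double sparse & restricted isometry & exact recovery & up to constants\\
\cite{BCDH,HIS} & any family & restricted isometry & estimation & $n\ge C(k+H)$\\
This paper & any prior & Gaussian & exact recovery & $n\ge(1+\eps)N(n_0,H)$, sharp\\\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}
Section \ref{sec:alg} gives the algorithm and its guarantees, and Section \ref{sec:lower} gives the lower bound. Section \ref{sec:ex} applies the results to the double sparse model and other examples. Section \ref{sec:con} concludes. The appendices contain all proofs.

\subsection{Notations and preliminaries}\label{sec:pre}
We write $\|\cdot\|$ for the Euclidean norm and $\one_S$ for the indicator vector of $S$. The vector $z_T$ is the restriction of $z$ to $T$, padded with zeros when needed. All parameters, including $\pi$, may depend on $n$, except for a fixed $\eps\in(0,1)$. We put $\eta=\eps/20$. The positive constants $c,C$ depend only on $\eps$. ``Whp'' means with probability tending to one. The $o(\cdot)$ terms in such statements are deterministic and uniform over the sets and iterations involved. The oracle estimator $\tilde\beta$ is the least squares estimator on the true support.

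\begin{definition}
A sample size $n_0$ is \emph{achievable} if some selector based on $n_0$ observations equals $S$ whp when $S\sim\pi$ and $\beta^*=a\one_S$.
\end{definition}
This selector knows the signs and sizes of the coefficients and may take any amount of time. Our algorithm is given only the lower bound $a$, together with $\sigma$, $k$, $\eps$ and access to $\cP$.

\begin{assumption}\label{ass}
For $S\sim\pi$, whp $|S|\le k$ and $\pi(S)\ge e^{-H}$, where $H>0$. Moreover $k\to\infty$, $k=o(n)$, and $\alpha:=a\sqrt n/\sigma\to\infty$.
\end{assumption}
For a family $\cS$ one may take $H=\log|\cS|$.

\section{The structured IHT algorithm and oracle properties}\label{sec:alg}
\subsection{One-stage algorithm: estimation below the noise level}
A plain projection may be forced to select $k$ coordinates while much of the signal is still hidden. It then selects the largest noise coordinates. To prevent this, we give every coordinate an artificial competitor whose tail is slightly heavier than that of the noise.

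Let $\omega=\log(n/k)$ and $\theta=1-k/n$. Draw independent standard exponential variables $E_1,\dots,E_p$ once. For $z\in\mathbb R^p$ and $\tau>0$, define $\mathcal T_\tau(z)$ in two steps.
\begin{enumerate}
\item Compute $S'=\cP(w)$ with $w_i=\max\{z_i^2/(2\tau^2),\,\theta E_i\}-2\omega$.
\item Return $z_T$, where $T=\{i\in S':z_i^2/(2\tau^2)\ge\theta E_i\}$.
\end{enumerate}

\begin{algo}\label{alg1}
Set $\beta^0=0$ and $D_0=(2\|Y\|/\sqrt n)\vee(1+\eta)\sigma$. For $t=0,1,\dots$ compute
\[
\beta^{t+1}=\mathcal T_{\tau_t}\Big(\beta^t+\tfrac1nX^\top(Y-X\beta^t)\Big),\qquad \tau_t=(1+\eta)D_t/\sqrt n .
\]
If $D_t=(1+\eta)\sigma$, output $\beta^{t+1}$. Otherwise set $D_{t+1}=(1-\eta)D_t\vee(1+\eta)\sigma$ and continue.
\end{algo}

\begin{proposition}\label{prop}
Let Assumption \ref{ass} hold, let $n_0$ be achievable, and let $n\ge(1+\eps)N(n_0,H)$. Draw $S\sim\pi$. Whp, for all $\beta^*\in\Theta_S(a)$, the output $\hat\beta$ of Algorithm \ref{alg1} satisfies $\|\hat\beta-\beta^*\|=o(\sigma)$.
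\end{proposition}

\begin{remark}[The role of the competitors]
The right penalty for a partial support depends on the total prior mass of its completions. This is a counting problem, and $\cP$ only optimizes. The random weights make the optimum approximate the logarithm of that mass (Lemma \ref{lem:pert}). Counting by randomly weighted optimization is due to Barvinok and Samorodnitsky \cite{BS}; see also \cite{HJ}. The competition also resembles the knockoff filter \cite{BC}.
\end{remark}

\subsection{Two-stage algorithm: oracle properties}
The second stage uses the score
\[
f(t)=(1-\delta)\kappa\Big(\alpha|t|-\frac{\alpha^2}2\Big)+\frac{\delta t^2}8,\qquad \kappa=1-\frac{5\eta}4,\quad\delta=\frac\eta{40}.
\]
The first term is a damped log-likelihood ratio for a coefficient of size $a$. The second protects large coefficients.

\begin{algo}\label{alg2}
Let $\beta^0$ be the output of Algorithm \ref{alg1}. For $t=0,\dots,\lceil\log_2n\rceil$ compute
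\[
z=\beta^t+\tfrac1nX^\top(Y-X\beta^t),\qquad S'=\cP\Big(\big(f(\sqrt n\,z_i/\sigma)\big)_{i\in[p]}\Big),\qquad\beta^{t+1}=z_{S'} .
\]
Output the last set $S'$ and the least squares estimator on it.
\end{algo}
The two stages together use $O\big(\log n+\eps^{-1}\log(2+\|Y\|/(\sigma\sqrt n))\big)$ projections and matrix--vector products.

\begin{theorem}[Exact recovery and oracle properties]\label{thm:main}
Let Assumption \ref{ass} hold, let $n_0$ be achievable, and let
\[
n\ge(1+\eps)\,\frac{2H}{1-e^{-2H/n_0}} .
\]
Draw $S\sim\pi$. Whp, simultaneously for all $\beta^*\in\Theta_S(a)$ and all ways of breaking ties in \eqref{proj}, Algorithm \ref{alg2} outputs $S$ and $\tilde\beta$.
\end{theorem}

When $\beta^*$ does not depend on $(X,\xi)$, the conditional law of $\tilde\beta_S$ given $(X,\beta^*)$ is $\mathcal N(\beta_S^*,\sigma^2(X_S^\top X_S)^{-1})$. The output therefore has this law up to a vanishing error in total variation.

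\begin{remark}[Where $N$ comes from]
Suppose that the part of the signal still missing has energy $\sigma^2P$ and entropy $L$. Achievability forces $2L\le n_0\log(1+P)$, and also $L\le H$. A thresholding step treats the missing part as noise, and it makes progress when $2L<nP/(1+P)$. The worst case is $2L=2H=n_0\log(1+P)$, which gives \eqref{N}.
\end{remark}

The next result removes the averaging over $S$.

\begin{theorem}[Minimax form]\label{thm:minimax}
Let $\pi$ be uniform on a family $\cS$ of sets of size $k$, and let Assumption \ref{ass} hold. Suppose that a selector based on $n_0$ observations has vanishing error probability uniformly over $\beta^*\in\{a\one_S:S\in\cS\}$. Suppose also that
\begin{enumerate}
\item[(i)] $\cS$ is an orbit of a group of permutations of $[p]$, or
\item[(ii)] $\log k=o(\alpha^2)$.
\end{enumerate}
If $n\ge(1+\eps)N(n_0,H)$, the conclusion of Theorem \ref{thm:main} holds for each fixed $S\in\cS$, with probability tending to one uniformly in $S$.
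\end{theorem}

\section{Lower bound for efficient support recovery}\label{sec:lower}
A \emph{black-box algorithm} is a randomized procedure that sees $(X,Y)$ and all numerical parameters, and learns about $\pi$ only by calling $\cP$. Its calls may be adaptive, and it may compute without limit between them. Ties in \eqref{proj} are broken lexicographically.

\begin{theorem}[Necessity of $N$]\label{thm:lower}
Fix $r>0$. Let $n_0\to\infty$, $H=rn_0$ and $n=\lfloor(1-\eps)N(n_0,H)\rfloor$. There are $p\le n_0^2$, $k$ and $a$, with $k\to\infty$, $k=o(n)$ and $\alpha\to\infty$, for which the following holds. For every black-box algorithm making $e^{o(n)}$ calls, there is a family $\cS$ of at most $e^H$ sets of size $k$ such that, under the uniform prior on $\cS$,
\begin{enumerate}
\item $n_0$ is achievable, and
\item the algorithm, given $n$ observations with $\beta^*=a\one_S$, finds $S$ with probability tending to zero.
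\end{enumerate}
\end{theorem}

By Theorems \ref{thm:main} and \ref{thm:lower}, $N(n_0,H)$ is the exact worst-case sample size for recovery by projections. Logarithmically many calls attain it, and subexponentially many cannot improve it.

In the hard families, $n_0$ is close to the capacity bound $2H/\log(1+P)$, where $P=ka^2/\sigma^2$. At that value $N=2H(1+1/P)$, which corresponds to the rate of \cite{JB}. So the loss that appears there is the largest that any structure can cause.

\section{The double sparse model and other examples}\label{sec:ex}
\paragraph{Double sparse model}
Let $k=ss_0$ and
\[
H=s\log(em/s)+ss_0\log(ed/s_0).
\]
At most $e^H$ supports have $k$ elements in at most $s$ groups. Algorithm \ref{alg2} runs in polynomial time in each of the following settings.
\begin{itemize}
\item \emph{Known sizes.} The active groups contain $r_1,\dots,r_s$ nonzero entries, in an unknown order, with $\sum r_j=k$. This family is an orbit, so Theorem \ref{thm:minimax}(i) applies. After sorting within groups, the projection is an assignment problem.
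\item \emph{Unknown sizes.} The family consists of all supports with $k$ elements in at most $s$ groups. The projection is a dynamic program over the groups. Theorem \ref{thm:main} applies, and so does Theorem \ref{thm:minimax} when $\log k=o(\alpha^2)$.
\item \emph{Two-level spike-and-slab priors.} Groups are active independently, and so are the entries of active groups. The projection separates over the groups. Theorem \ref{thm:main} applies with the values of $k$ and $H$ for this prior.
\end{itemize}
Take the first setting with $r_j=s_0$, where the group-wise condition of \cite{LLZY} follows from their element-wise condition. If the minimax sample size is much larger than $H$, Algorithm \ref{alg2} attains it up to a factor $1+\eps+o(1)$. Its sufficient condition then agrees with the necessary condition in the constant as well as in the rate.

\paragraph{Strong signals}
When the signal is strong, the sample size is explicit for every family.
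\begin{corollary}\label{cor}
Let $\cS$ be a family of at most $e^H$ sets of size $k$, where $k\to\infty$ and $k=o(H)$. Suppose that $a^2H/(\sigma^2\log p)\to\infty$ and $n\ge(2+\eps)H$. Then Algorithm \ref{alg2}, run with $\eps/4$ in place of $\eps$, outputs $S$ and $\tilde\beta$ whp, uniformly over $S\in\cS$ and $\beta^*\in\Theta_S(a)$.
\end{corollary}

\paragraph{Other structures}
Dynamic programming computes the projection for rooted subtrees, for nested groups of bounded depth, and for Markov random fields of bounded treewidth. A minimum cut computes it for ferromagnetic Ising priors on any graph. Classical algorithms compute it for matchings and for bases of a matroid. Under Assumption \ref{ass}, polynomial time costs at most $2H$ extra observations in all these models, up to the factor $1+\eps$.

\section{Conclusion and discussion}\label{sec:con}
The worst-case price of recovery by projections depends on the model only through its entropy and its statistical threshold. It is given by \eqref{N}, and two-stage hard thresholding attains it.

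The results have three limits. They are asymptotic, and they use an isotropic Gaussian design with known $a$ and $\sigma$, so they do not replace the fixed-design bounds of \cite{LLZY}. For families outside Theorem \ref{thm:minimax}, the guarantee holds for most supports and we do not claim it for all. Finally, Theorem \ref{thm:lower} concerns the worst model. It does not prove hardness for a particular explicit family, such as the full double sparse one.

\appendix
\section{Proof of the oracle properties}\label{appA}
\subsection{Abbreviations and preliminaries}
In all proofs we rescale so that $\sigma=1$. We use two standard bounds, valid for $x\ge0$. A standard Gaussian vector $g\in\mathbb R^j$ satisfies
\begin{equation}\label{gv}
\|g\|\le\sqrt j+\sqrt{2x}\quad\text{with probability at least }1-e^{-x}.
\end{equation}
By \cite[Theorem II.13]{DS}, a standard Gaussian $q\times j$ matrix $W$ satisfies
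\begin{equation}\label{gm}
\sup_{\|u\|=1}\big|\|Wu\|-\sqrt q\big|\le\sqrt j+\sqrt{2x}\quad\text{with probability at least }1-2e^{-x}.
\end{equation}

Put $F=-\log\pi$ and $\psi(x)=x/(1+x)$. The letter $S'$ always denotes a set with $\pi(S')>0$. When comparing it with $S$ we write
\[
A=S\setminus S',\qquad B=S'\setminus S,\qquad U=A\cup B,\qquad\Delta=F(S')-F(S).
\]
For $R\subseteq[p]$ and $A\subseteq S$ define
\[
\Pi(R)=\sum_{S'\supseteq R}2^{-|S'|}\pi(S'),\qquad L(A)=\log\frac{\Pi(S\setminus A)}{\pi(S)} .
\]
Note that $\sum_R\Pi(R)=1$. Finally, define the random penalty
\[
\Phi(T)=\min_{S'\supseteq T}\Big\{F(S')+2\omega|S'|-\theta\sum_{i\in S'\setminus T}E_i\Big\},
\]
where an empty minimum is $+\infty$. Maximizing jointly over pairs $T\subseteq S'$ shows that
\begin{equation}\label{var}
\text{the set $T$ chosen by $\mathcal T_\tau(z)$ maximizes }\ \|z_T\|^2/(2\tau^2)-\Phi(T).
\end{equation}

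The next three lemmas hold under the hypotheses of Theorem \ref{thm:main} and are proved in Appendix \ref{appC}. We will use $\omega\to\infty$, $\omega k=o(n)$, $H\le n$ and $n_0\le(1-10\eta)n$. The last two follow from \eqref{N}.

\begin{lemma}\label{lem:ent}
Whp, $2L(A)\le n_0\log(1+a^2|A|)+o(n)$ for all $A\subseteq S$.
\end{lemma}

\begin{lemma}\label{lem:mar}
Let $g\sim\mathcal N(0,I_p)$ be independent of $S$. Put $\kappa_1=1-\eta$ and $\kappa_2=1-3\eta/2$. Whp:
\begin{enumerate}
\item[(a)] $\sum_{S'\ne S}\exp(-\Delta-\alpha^2|U|)=o(1)$;
\item[(b)] $\Delta\ge\|g_U\|^2/4-2\alpha^2|U|$ for all $S'$;
\item[(c)] $\Delta\ge\kappa_1\alpha\|g_U\|_1-\kappa_2\alpha^2|U|/2$ for all $S'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:pert}
Whp, $\Phi(R)\le-\log\Pi(R)+(2\omega+6)k$ for all $R\subseteq S$, and
\[
\sum_{R\subseteq S}\ \sum_{B\subseteq S^c}\frac{\exp\{-\Phi(R\cup B)+\omega|B|\}}{\Pi(R)}\le e^k .
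\]
\end{lemma}

The function $N$ enters as follows. Let $P_*=e^{2H/n_0}-1$. Both $\psi(P)$ and $\log(1+P)/\psi(P)$ are increasing. Treating $P\ge P_*$ and $P\le P_*$ separately gives $\min\{2H,n_0\log(1+P)\}\le N(n_0,H)\psi(P)$. Since $L(A)\le F(S)\le H$ whp, Lemma \ref{lem:ent} yields
\begin{equation}\label{key}
2L(A)\le\frac n{1+\eps}\,\psi(\|\beta^*_A\|^2)+o(n)\qquad\text{for all }A\subseteq S,\ \beta^*\in\Theta_S(a).
\end{equation}

We measure a false set $B\subseteq S^c$ by $x(B)=x_1(B)\wedge x_2(B)$ and $y(B)=\sqrt{2x(B)/n}$, where
\[
x_1(B)=k+\min_{R\subseteq S}\{\Phi(R\cup B)+\log\Pi(R)\},\qquad x_2(B)=\min_{S':\,S'\setminus S=B}\{\Delta+2\alpha^2|U|\}.
\]
These do not depend on $(X,\xi)$. By Lemmas \ref{lem:mar}(a) and \ref{lem:pert}, whp
\[
\sum_Be^{-x(B)}\le3,\qquad x(B)\ge(\omega\wedge\alpha^2)|B|,\qquad x(\emptyset)=0 .
\]
Apply \eqref{gm} with $x=x(B)+k$ and with $x=x(B)+x(B')+k$, and take union bounds. We obtain a deterministic $\zeta\to0$ such that whp, for all $B,B'\subseteq S^c$:
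\begin{enumerate}
\item[(D1)] $\|X_B^\top v\|\le\sqrt n\,\|v\|\{(1+\zeta)y(B)+\zeta\}$ for all $v$ in the span of $\xi$ and the columns of $X_S$;
\item[(D2)] the matrix $[X_{S\cup B\cup B'},\xi]/\sqrt n$ changes the norm of every vector by a factor in $[1-\rho,1+\rho]$, where $\rho=\rho(B,B'):=2y(B)+2y(B')+\zeta$.
\end{enumerate}
For (D1), note that the span has dimension at most $k+1$ and is independent of $X_B$. We enlarge $\zeta$ so that $\zeta^2n\ge2(2\omega+7)k$. With $G=X^\top X/n-I$, (D2) implies:
\begin{enumerate}
\item[(D3)] if $y(B)\le1/4$ and $u$ is supported on $S\cup B$, then $\|(Gu)_{S\cup B'}\|\le5\rho(B,B')\|u\|$.
\end{enumerate}
Indeed, if $\rho\le1$, the Gram matrix in (D2) is within $3\rho$ of the identity. If $\rho>1$, use $\|Xu\|\le2\sqrt n\|u\|$ to get the bound $\{2(1+\rho)+1\}\|u\|$.

None of these events depends on the values of the nonzero coefficients. We work on their intersection, with $n$ large.

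\subsection{Proof of Proposition \ref{prop}}
Let $B_t$ be the part outside $S$ of the set chosen for $\beta^t$, with $B_0=\emptyset$. Put $V_t=(1+\|\beta^t-\beta^*\|^2)^{1/2}$. We prove by induction that
\begin{equation}\label{inv}
V_t\le D_t,\qquad y(B_t)\le\sqrt\zeta,\qquad\|\beta^t_{B_t}\|\le\sqrt\zeta\,D_t .
\end{equation}
For $t=0$ this follows from $\|Y\|\ge(1-\zeta)\sqrt n\,V_0$. Assume \eqref{inv} at step $t$. Write $D=D_t$, $\tau=\tau_t$ and $z=\beta^t+X^\top(Y-X\beta^t)/n$. Let $T$ be the set chosen by $\mathcal T_\tau(z)$, and put $R=T\cap S$, $A=S\setminus T$, $B=T\setminus S$. By (D2),
\begin{equation}\label{onS}
\|(z-\beta^*)_S\|\le3\rho(B_t,\emptyset)V_t=o(D).
\end{equation}

\textbf{Step 1 (False coordinates).}
Let $v=\xi+X_S(\beta^*-\beta^t)_S$, so that $\|v\|\le(1+\zeta)\sqrt nD$. We have $z_B=X_B^\top v/n-(G\beta^t_{B_t})_B$. With $y=y(B)$, (D1) and (D3) give
\[
\|z_B\|/D\le(1+\zeta)\{(1+\zeta)y+\zeta\}+5\sqrt\zeta\,(2y+3\sqrt\zeta)\le(1+\eta/2)y+17\zeta .
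\]
Comparing $T$ with $R$ in \eqref{var}, and using Lemma \ref{lem:pert},
\[
\|z_B\|^2/(2\tau^2)\ge\Phi(T)-\Phi(R)\ge x(B)-(2\omega+7)k .
\]
Hence $\|z_B\|/D\ge(1+\eta)(y-\zeta)$. The two bounds give $y\le C\zeta$ and $\|z_B\|\le C\zeta D$. Since $D_{t+1}\ge(1-\eta)D$, the last two parts of \eqref{inv} hold at step $t+1$.

\textbf{Step 2 (Missed coordinates).}
We have $\Phi(S)\le F(S)+2\omega k$. Also $\Phi(T)\ge-\log\Pi(R)-k$, because $x_1(B)\ge0$. Comparing $T$ with $S$ in \eqref{var} therefore gives
\[
\|z_A\|^2\le\|z_B\|^2+2\tau^2\{L(A)+o(n)\}.
\]
Put $b=\|\beta_A^*\|$. By \eqref{key}, \eqref{onS} and Step 1,
\[
b\le\frac{(1+\eta)D}{\sqrt{(1+\eps)(1+b^2)}}\;b+o(D).
\]
Since $\sqrt{1+\eps}\ge1+8\eta$, the constant $(1+\eta)/\{(1-2\eta)\sqrt{1+\eps}\}$ is less than one. It follows that
\begin{equation}\label{alt}
\sqrt{1+b^2}\le(1-2\eta)D\qquad\text{or}\qquad b=o(D).
\end{equation}

\textbf{Step 3 (The new error).}
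By \eqref{onS} and Step 1, $V_{t+1}^2=1+b^2+o(D^2)$. In both cases of \eqref{alt}, $V_{t+1}\le(1-\eta)D\vee(1+\eta)$. This completes the induction.

At the last step $D=1+\eta$. The first case of \eqref{alt} is then impossible, so the output has error $o(1)$. Its false set satisfies $y\le\sqrt\zeta$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\textbf{Step 1 (The gradient step at the oracle estimator).}
Let $\tilde r=Y-X\tilde\beta$, $z^\circ=\tilde\beta+X^\top\tilde r/n$ and $t^\circ=\sqrt n\,z^\circ$. Then $z^\circ_S=\tilde\beta$. The vector $u=(X_S^\top X_S)^{-1/2}X_S^\top\xi$ is standard Gaussian and independent of $X_S$, and $(\tilde\beta-\beta^*)_S=(X_S^\top X_S)^{-1/2}u$. By rotation invariance, the direction of this error is uniform. It is also independent of $\|u\|$. Define
\[
g_S=\|u\|\,\frac{(\tilde\beta-\beta^*)_S}{\|\tilde\beta-\beta^*\|},\qquad g_{S^c}=\frac{X_{S^c}^\top\tilde r}{\|\tilde r\|}.
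\]
Given $S$, the vector $g$ is standard Gaussian in $\mathbb R^p$, and it does not depend on the values of $\beta^*_S$. Since $k=o(n)$, whp
\begin{equation}\label{tcirc}
t^\circ_S=\sqrt n\,\beta_S^*+\lambda_1g_S,\qquad t^\circ_{S^c}=\lambda_2g_{S^c},\qquad\lambda_1,\lambda_2=1+o(1).
\end{equation}

\textbf{Step 2 (The true support wins with a margin).}
Fix $S'$. For $h\in\mathbb R^p$ put $\Gamma(h)=\sum_{i\in B}f(h_i)-\sum_{i\in A}f(h_i)$. By \eqref{tcirc}, $|t_i^\circ|\ge\alpha-\lambda_1|g_i|$ on $A$ and $|t_i^\circ|=\lambda_2|g_i|$ on $B$. Also $\kappa(\lambda_1\vee\lambda_2)\le\kappa_1$ and $\kappa-\kappa_2=\eta/4$. Lemma \ref{lem:mar}(c) gives
\begin{align*}
\Gamma(t^\circ)&\le(1-\delta)\big(\kappa_1\alpha\|g_U\|_1-\kappa\alpha^2|U|/2\big)+\tfrac\delta8\big(\|t_B^\circ\|^2-\|t_A^\circ\|^2\big)\\
&\le(1-\delta)\big(\Delta-\eta\alpha^2|U|/8\big)+\tfrac\delta8\big(\|t_B^\circ\|^2-\|t_A^\circ\|^2\big).
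\end{align*}
By Lemma \ref{lem:mar}(b), $-\delta\Delta\le-\delta\|t_B^\circ\|^2/5+2\delta\alpha^2|U|$. Since $\delta=\eta/40$, for all $S'$ we obtain
\begin{equation}\label{margin}
\Gamma(t^\circ)-\Delta\le-c\mu^2,\qquad\text{where }\mu^2:=\alpha^2|U|+\|t_U^\circ\|^2 .
\end{equation}

\textbf{Step 3 (Stability of the projection).}
Let $S'$ be the set that Algorithm \ref{alg2} selects from an arbitrary vector $z$. Then $\Gamma(\sqrt nz)\ge\Delta$. Put $\ell=\|(z-z^\circ)_{S\cup B}\|$. For real $t,h$ we have $|f(t+h)-f(t)|\le(\alpha+|t|+|h|)|h|$. With \eqref{margin} this gives
\[
c\mu^2\le\Gamma(\sqrt nz)-\Gamma(t^\circ)\le2\mu\sqrt n\,\ell+n\ell^2,
\]
so $\mu\le C\sqrt n\,\ell$. Since $|f(t)|\le\alpha^2+t^2$, we also get $x_2(B)\le\Gamma(\sqrt nz)+2\mu^2\le Cn\ell^2$. Therefore
\begin{equation}\label{stab}
\|z_{S'}-\tilde\beta\|\le\|z_U^\circ\|+\ell\le C\ell,\qquad y(B)\le C\ell,\qquad\alpha^2|U|\le Cn\ell^2 .
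\end{equation}

\textbf{Step 4 (Contraction).}
Let $B_t$ now be the false set of the iterate $\beta^t$ of Algorithm \ref{alg2}. By Proposition \ref{prop} and its proof, $\|\beta^0-\tilde\beta\|=o(1)$ and $y(B_0)\le\sqrt\zeta$. Suppose that $\|\beta^t-\tilde\beta\|\le2^{-t}\|\beta^0-\tilde\beta\|$ and $y(B_t)\le\sqrt\zeta$. Since $z-z^\circ=-G(\beta^t-\tilde\beta)$, (D3) and \eqref{stab} give
\[
\ell\le5\big(2C\ell+3\sqrt\zeta\big)\|\beta^t-\tilde\beta\|,\qquad\text{hence}\qquad\ell\le30\sqrt\zeta\,\|\beta^t-\tilde\beta\| .
\]
By \eqref{stab}, both hypotheses hold at step $t+1$. At $t=\lceil\log_2n\rceil$ we have $\ell\le1/n$, and the last part of \eqref{stab} forces $U=\emptyset$. The output is therefore $S$ and $\tilde\beta$. \qed

\subsection{Proofs of Theorem \ref{thm:minimax} and Corollary \ref{cor}}
In case (i), Theorem \ref{thm:main} applies. By symmetry, its success event has the same conditional probability for every $S\in\cS$.

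In case (ii), it suffices to check Lemmas \ref{lem:ent}--\ref{lem:pert} uniformly for fixed $S$. Let $A\subseteq S$, and let $M_A$ be the number of members of $\cS$ containing $S\setminus A$. Subtract $aX\one_{S\setminus A}$ from $Y$ and apply Fano's inequality to these members. Each remaining response has variance $1+a^2|A|$, so
\[
(1-o(1))\log M_A\le\tfrac{n_0}2\log(1+a^2|A|)+\log2 .
\]
Since $L(A)\le\log M_A\le n$, this gives Lemma \ref{lem:ent}.

Because $\log k=o(\alpha^2)$, it also shows that at most $\exp\{(n_0/n+o(1))\alpha^2j/2\}$ sets $S'$ have $|A|=|B|=j$. As $\Delta=0$, Lemma \ref{lem:mar}(a) follows. Part (b) follows from (a) as in Appendix \ref{appC}. By \eqref{gv}, whp every such $S'$ satisfies $\|g_B\|_1\le(\sqrt{n_0/n}+o(1))\alpha j$ and $\|g_A\|_1=o(\alpha j)$. Since $\sqrt{n_0/n}\le1-5\eta<\kappa_2$, part (c) follows.

The proof of Lemma \ref{lem:pert} uses the randomness of $S$ only in \eqref{typ}. Here \eqref{typ} holds for every $S$, because $\pi(\mathcal G_R)=2^k\Pi(R)$. This proves Theorem \ref{thm:minimax}.

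For the corollary take $n_0=\lfloor\eps H/4\rfloor$. Least squares over $\{a\one_{S'}:S'\in\cS\}$ prefers a given $S'$ with $|B|=j$ to $S$ with probability at most
\[
\mathbf E\exp\{-a^2\|X(\one_{S'}-\one_S)\|^2/8\}=(1+ja^2/2)^{-n_0/2}.
\]
Let $j_*=H/\log p$ and $K=\log(1+j_*a^2/2)$, so that $K\to\infty$. The sets with $j\ge j_*$ contribute at most $e^{H-n_0K/2}\to0$. By concavity of the logarithm, the others contribute at most $\sum_{j\ge1}p^{2j}e^{-n_0Kj/(2j_*)}\to0$. Condition (ii) holds, and $(1+\eps/4)(n_0+2H)\le(2+\eps)H$. So Theorem \ref{thm:minimax} applies. \qed

\section{Proof of the lower bound}\label{appB}
\textbf{Construction.}
We have $n\psi(e^{2r}-1)\le2(1-\eps)H$. Fix $P>e^{2r}-1$ so close to this value that $n\psi(P)\le(2-\eps)H$. Then fix an integer $J$ so large that
\begin{equation}\label{J}
b:=\frac n2\log\frac1{1-\psi(P)/J}\le\Big(1-\frac\eps3\Big)\frac HJ .
\end{equation}
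Let $k\sim n_0/\sqrt{\log n_0}$ be a multiple of $J$. Put $d=n_0$, $p=kd$ and $a^2=P/k$. Divide the coordinates into $k$ groups of size $d$, and identify $x\in[d]^k$ with the support that takes coordinate $x_j$ from group $j$. Split $[k]$ into $J$ blocks of equal size.

Let $M=\lfloor e^H\rfloor$, and let $\cS$ consist of independent uniform points $x^1,\dots,x^M$ of $[d]^k$. They are distinct whp, since $M^2d^{-k}\to0$. By exchangeability we may take $x^1$ as the truth. We call the others decoys; they are independent of $(x^1,X,Y)$. It suffices to prove both assertions on average over $\cS$. Some fixed family then makes the sum of the two probabilities, the Bayes error and the algorithm's success, tend to zero.

\textbf{Step 1 (Marginal likelihoods).}
Consider $n'\in\{n_0,n\}$ observations. Let $\mathcal L(x)$ be the density of $Y$ given $X$ and the support $x$. For $I\subseteq[k]$, let $Z_I(x_I)$ be the average of $\mathcal L(x)$ over the entries outside $I$, and put $v_I=1+a^2(k-|I|)$. We claim that for each deterministic $I$, whp,
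\begin{equation}\label{Z}
Z_I(x^1_I)\le(2\pi ev_I)^{-n'/2}e^{o(n)},\qquad Z_\emptyset\ge(2\pi ev_\emptyset)^{-n'/2}e^{-o(n)} .
\end{equation}
In this appendix $\pi$ is the number $3.14\ldots$

Condition on $x^1$, its columns and $\xi$. Suppose that $x$ agrees with $x^1$ exactly on $I'\supseteq I$. The conditional mean of $\mathcal L(x)$ is the $\mathcal N(0,v_{I'}I_{n'})$ density at $r_{I'}$, the residual of $Y$ after the true terms indexed by $I'$ are subtracted. Each $\|r_{I'}\|^2/v_{I'}$ has law $\chi^2_{n'}$. Whp all $2^k$ of them exceed $n'-o(n)$.

Among the $x$ with $x_I=x^1_I$, the fraction with agreement set $I'$ is at most $d^{-j}$, where $j=|I'\setminus I|$. Moreover $(v_I/v_{I'})^{n'/2}\le e^{n'a^2j/2}\le d^{\,j}$, because $n'a^2=O(\sqrt{\log n_0})$. Summing over $I'$ and applying Markov's inequality proves the first bound.

For the second, let $\varphi$ be the $\mathcal N(0,v_\emptyset I_{n'})$ density. Since $Z_\emptyset$ is the density of $Y$ given $X$, we have $\mathbf P\{Z_\emptyset\le e^{-k}\varphi(Y)\}\le e^{-k}$. Finally, $\|Y\|^2/v_\emptyset=n'+o(n)$ whp.

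\textbf{Step 2 ($n_0$ is achievable).}
Take $n'=n_0$. Whp $\mathcal L(x^1)=(2\pi e)^{-n_0/2}e^{o(n)}$. Given $(X,Y)$, each decoy has mean likelihood $Z_\emptyset$. By \eqref{Z} and Markov's inequality, whp
\[
\sum_{i\ge2}\mathcal L(x^i)/\mathcal L(x^1)\le\exp\big\{H-\tfrac{n_0}2\log(1+P)+o(n)\big\}\to0 .
\]
So maximum likelihood over $\cS$ succeeds.

\textbf{Step 3 (Few points can change an answer).}
Now take $n'=n$. Fix the internal randomness of the algorithm, and let $q=e^{o(n)}$ bound its number of calls. Run it with the projection onto the decoys alone. Let $K_l\subseteq[d]^k$ be the set of points that beat the $l$-th answer, either by a larger weight or by an equal weight and a higher lexicographic position. No decoy lies in $K_l$. If $x^1\notin\bigcup_lK_l$, this run coincides with the true run.

We use a sample compression argument \cite{LW}. Given $(X,Y)$, the set $K_l$ is determined by the first $l$ answers. Put $\nu=e^{-(1-\eps/6)H}$ and take a union bound over the indices of these answers. The probability that some $K_l$ has uniform measure above $\nu$ is at most $\sum_{l\le q}M^l(1-\nu)^{M-1-l}$. This tends to zero, since $q\log M=e^{o(n)}$ and $\nu M\sim e^{\eps H/6}$.

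\textbf{Step 4 (These points do not include the truth).}
Fix a call with $K_l$ of measure at most $\nu$. Rank the coordinates of each group by decreasing weight, breaking ties by decreasing index. Let $u_j(i)=\log(d/\mathrm{rank}_j(i))$. If $x\in K_l$, then $K_l$ contains every point that is ranked at least as high as $x$ in each group. These points have measure $\exp\{-\sum_ju_j(x_j)\}$. So $\sum_ju_j(x_j)\ge\log(1/\nu)$, and for one of the $J$ blocks $I$,
\[
x_I\in K_{l,I}:=\Big\{x_I:\ \sum_{j\in I}u_j(x_j)\ge(1-\eps/6)H/J\Big\}.
\]
Under the uniform law the $u_j$ are independent, and each is stochastically dominated by a standard exponential variable. Since $k=o(H)$, Chernoff's bound shows that $K_{l,I}$ has measure at most $\exp\{-(1-\eps/6)H/J+o(n)\}$.

Given $(X,Y)$ and the decoys, $x_I^1$ has density $Z_I/Z_\emptyset$ with respect to the uniform law. For a block, $v_I/v_\emptyset=1-\psi(P)/J$. By \eqref{Z}, whp this density is at most $e^{b+o(n)}$ at the truth, for all $J$ blocks. Thus by \eqref{J},
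\[
\mathbf P\Big(x^1\in\bigcup_lK_l\Big)\le o(1)+qJ\exp\{-\eps H/(6J)+o(n)\}\to0 .
\]
The output of the run on the decoys is a function of $(X,Y)$ and the decoys. By the same density bound, it equals $x^1$ with probability at most $o(1)+e^{b+o(n)}d^{-k/J}\to0$. This proves Theorem \ref{thm:lower}. \qed

\section{Auxiliary lemmas for the oracle properties}\label{appC}
\subsection{Proof of Lemma \ref{lem:ent}}
We use the change of measure familiar from converses in channel coding; compare \cite{SC}. Let $\hat S$ be a successful selector with $n_0$ observations, and let $\mathbf P_S$ be the law of the data under $\beta^*=a\one_S$. Fix $\gamma>0$. Call $S$ bad if $|S|\le k$ and some $A=A(S)\subseteq S$ satisfies
\[
2L(A)>n_0\log(1+a^2|A|)+4\gamma n .
\]
Put $R=S\setminus A$ and $j=|A|$. Let $\mathbf Q_{R,j}$ be the law under which $X$ is standard Gaussian and $Y\mid X\sim\mathcal N(aX\one_R,(1+a^2j)I_{n_0})$. Under $\mathbf P_S$,
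\[
\log\frac{d\mathbf P_S}{d\mathbf Q_{R,j}}=\frac{n_0}2\log(1+a^2j)+\frac{\|Y-aX\one_R\|^2}{2(1+a^2j)}-\frac{\|\xi\|^2}2 .
\]
Each of the last two fractions has law $\chi^2_{n_0}/2$. For bad $S$, the right side is therefore at most $L(A)-\gamma n$ with probability $1-o(1)$, uniformly in $S$. Since $\pi(S)e^{L(A)}=\Pi(R)$,
\[
\sum_{S\text{ bad}}\pi(S)\mathbf P_S(\hat S=S)\le o(1)+e^{-\gamma n}\sum_{S\text{ bad}}\Pi(R)\,\mathbf Q_{R,j}(\hat S=S)\le o(1)+(k+1)e^{-\gamma n}.
\]
The last step groups the sets $S$ by $(R,j)$ and uses $\sum_R\Pi(R)=1$. As $\hat S$ succeeds whp, the bad sets have vanishing mass. Let $\gamma\to0$ slowly. \qed

\subsection{Proof of Lemma \ref{lem:mar}}
Consider the experiment with $\beta^*=a\one_S$, and put $h=a(\one_{S'}-\one_S)$. The log posterior odds of $S'$ against $S$ are
\begin{equation}\label{odds}
\langle\xi,Xh\rangle-\|Xh\|^2/2-\Delta .
\end{equation}
At any sample size of at least $n_0$, the posterior mode equals $S$ whp. Its expected posterior mass equals this success probability. So the sum $O$ of the odds over all $S'\ne S$ tends to zero in probability.

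\textbf{Parts (a) and (b).}
Take $n$ observations and fix $S$. Let $K$ be the sum in (a). Let $\mathbf E'$ denote the average over $S'\ne S$ with weights proportional to its terms. By Jensen's inequality,
\[
\log O\ge\log K+\mathbf E'\langle\xi,Xh\rangle+\mathbf E'\big(n\|h\|^2-\|Xh\|^2/2\big).
\]
The last term is nonnegative with probability at least $1/2$, by Markov's inequality. Given $X$, the middle term is nonnegative with probability at least $1/2$. So $\mathbf P(O\ge K\mid S)\ge1/4$, which proves (a).

Now apply \eqref{gv} with $x=\Delta+\alpha^2|U|$ and take a union bound, using (a). Whp $\|g_U\|^2\le2|U|+4(\Delta+\alpha^2|U|)$ for all $S'$. This gives (b).

\textbf{Part (c): a violating set must be close to $S$.}
Let $x'(S')=F(S')+|S'|\log2+\log\Pi(S\cap S')$. Grouping by $S\cap S'$ gives $\sum_{S'}e^{-x'(S')}\le2^k$. By \eqref{gv}, whp $\|g_U\|\le\sqrt{|U|}+\sqrt{2(x'+k)}$ for all $S'$. Also $x'=\Delta+L(A)+|S'|\log2$, and Lemma \ref{lem:ent} gives $L(A)\le(1-10\eta)\alpha^2|A|/2+o(n)$.

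Put $\kappa_3=1-7\eta/4$, so that $\kappa_1^2<\kappa_3<\kappa_2$. Fix $\gamma\in(\kappa_1^2/\kappa_3,1)$. The preceding bounds give
\[
\Delta\ge\gamma\|g_U\|^2/2-(1-10\eta)\alpha^2|A|/2-C|U|-o(n).
\]
Since $\|g_S\|^2=o(n)$ whp, the arithmetic--geometric mean inequality gives
\[
\kappa_1\alpha\|g_B\|_1\le\frac{\kappa_3\alpha^2|B|}2+\frac{\kappa_1^2\|g_B\|^2}{2\kappa_3},\qquad\kappa_1\alpha\|g_A\|_1\le\frac{\eta\alpha^2|A|}2+o(n).
\]
Combining these and using $\alpha\to\infty$,
\[
\Delta-\kappa_1\alpha\|g_U\|_1+\kappa_2\alpha^2|U|/2\ge c(\|g_U\|^2+|U|)-o(n).
\]
Hence there is a deterministic $\gamma_n\to0$ such that whp every $S'$ violating (c) has $\|g_U\|^2+|U|\le\gamma_nn$. Call such a set a close violator.

\textbf{Part (c): a close violator would defeat the Bayes selector.}
We couple $g$ with another standard Gaussian vector $g'$. Let $\bar G$ be the standard Gaussian tail function. If $g'_i>0$, define $|g_i|$ by $2\bar G(|g_i|)=\bar G(g_i')$. Otherwise let $2\bar G(|g_i|)$ be an independent uniform variable on $[1/2,1]$. Give $g_i$ an independent random sign. Then $g$ is standard Gaussian. Since $\bar G(t+1)\le\bar G(t)/2$ for $t\ge0$,
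\[
(g_i')_+\le|g_i|\le(g_i')_++1 .
\]
When a close violator exists, choose one as a function of $(S,g)$, and put $W=\sum_{i\in U}g_i'$. Given $S$, $g$ and the positive parts of $g'$, the negative part of each $g'_i$ has mean at most $\mathbf E|g_i'|<0.8$. By Markov's inequality, with conditional probability at least $0.6$,
\begin{equation}\label{W}
\|g_U\|_1-3|U|\le W\le\|g_U\|_1,\qquad\text{and so}\qquad W^2=o(n)|U| .
\end{equation}

Now build an experiment with $n_1=\lceil\kappa_3n\rceil\ge n_0$ observations. Draw its noise $\xi$ independently. Let $X^\top\xi/\|\xi\|$ equal $g'$ on $S^c$ and $-g'$ on $S$, and draw the part of $X$ orthogonal to $\xi$ independently. This gives $(X,\xi)$ the correct law. For the chosen violator, \eqref{odds} equals
\[
a\|\xi\|W-a^2W^2/2-a^2|U|\chi^2/2-\Delta,
\]
where $\chi^2$ has conditional law $\chi^2_{n_1-1}$. Whp $\kappa_1\sqrt n\le\|\xi\|\le\sqrt n$ and $\chi^2\le(\kappa_3+o(1))n$. Under \eqref{W}, the log odds are then at least
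\[
\kappa_1\alpha\|g_U\|_1-(\kappa_3+o(1))\alpha^2|U|/2-\Delta .
\]
This is positive, because (c) is violated and $\kappa_3<\kappa_2$. So the posterior mode is wrong with probability at least $0.6\,\mathbf P(\text{a close violator exists})-o(1)$. Since $n_1\ge n_0$, whp no close violator exists. This proves (c). \qed

\subsection{Proof of Lemma \ref{lem:pert}}
We have $\mathbf Ee^{\theta E_i}=e^\omega$, and $e^\omega\ge4$ for large $n$. Bound the maximum that defines $e^{-\Phi}$ by a sum. For fixed $S$ and $R\subseteq S$ this gives
\[
\sum_{B\subseteq S^c}\mathbf E\,e^{-\Phi(R\cup B)+\omega|B|}\le\sum_{S'\supseteq R}\pi(S')e^{-\omega|S'|}2^{|S'|}\le\Pi(R).
\]
The double sum in the lemma thus has mean at most $2^k$ when $|S|\le k$. Markov's inequality proves the second assertion.

For the first, let $\mathcal G_R=\{S'\supseteq R:|S'|\le k,\ F(S')\le H\}$. The union of those $\mathcal G_R$ with $\pi(\mathcal G_R)<e^{-k}\Pi(R)$ has mass at most $e^{-k}$. Since $S\in\mathcal G_\emptyset$ whp, it follows that whp
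\begin{equation}\label{typ}
\pi(\mathcal G_R)\ge e^{-k}\Pi(R)\qquad\text{for all }R\subseteq S .
\end{equation}

Fix such an $S$ and $R\subseteq S$. We use the $E_i$ to draw $S'$ from $\pi(\cdot\mid\mathcal G_R)$. Visit the coordinates outside $R$ in order. Let $p_i$ be the conditional probability that $i\in S'$, given the earlier decisions. Include $i$ if and only if $E_i>\log(1/p_i)$, an event of probability $p_i$. Then
\[
F(S')+\log\pi(\mathcal G_R)=\Lambda_1+\Lambda_0,\qquad\Lambda_1=\sum_{i\in S'\setminus R}\log\frac1{p_i},\quad\Lambda_0=\sum_{i\notin S'}\log\frac1{1-p_i}.
\]
By construction $\Lambda_1\le\sum_{i\in S'\setminus R}E_i$. Also $\Lambda_1\le F(S')\le H\le n$.

Since $p_i/2+\sqrt{1-p_i}\le1$, successive conditioning gives $\mathbf E[2^{-|S'\setminus R|}e^{\Lambda_0/2}]\le1$. Hence $\mathbf P(\Lambda_0>4k)\le2^ke^{-2k}$. As $4<e^2$, whp $\Lambda_0\le4k$ for all $R\subseteq S$ at once. On this event,
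\[
\Phi(R)\le F(S')+2\omega k-\theta\Lambda_1\le-\log\pi(\mathcal G_R)+2\omega k+4k+(1-\theta)n .
\]
Since $(1-\theta)n=k$, \eqref{typ} completes the proof. \qed

\end{document}
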